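\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\dom}{\mathsf D}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\divx}{\operatorname{div}_x}
\newcommand{\dd}{\,\mathrm d}

\title[Sharp estimates for fractional parabolic equations]{On sharp local estimates for very weak solutions to fractional parabolic equations with time-dependent measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

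\begin{abstract}
We consider the non-local equation
$$\cH^su=(\partial_t-\divx(A(x,t)\nabla_x))^su=0,\qquad s\in(0,1),$$
where $A$ is real, bounded, measurable and uniformly elliptic. Litsg{\aa}rd and Nystr\"om proved H\"older and Harnack estimates for bounded solutions in the domain of a higher power of $\cH$, and left open whether $u\in\dom(\cH^s)$ suffices. We prove both estimates for all very weak solutions, assuming neither regularity nor boundedness, with constants independent of $s$. The H\"older exponents of $\cH^s$ are exactly those of $\cH$. The proofs rest on a positive averaging operator which turns solutions to the non-local equation into solutions to the local one. They extend to $\Phi(\cH)$ for every unbounded complete Bernstein function $\Phi$ vanishing at $0$. In this class the H\"older estimate holds uniformly, while the scale invariant Harnack inequality holds if and only if the potential density of $\Phi$ is doubling.
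\end{abstract}

\maketitle

\section{Introduction and background}

Since the work of Caffarelli and Silvestre \cite{CS}, the standard approach to local regularity for fractional powers of a differential operator has been to add a variable $\lambda$ and to study a local equation with the weight $|\lambda|^{1-2s}$. For $(\partial_t-\Delta_x)^s$ this was carried out by Nystr\"om and Sande \cite{NS} and by Stinga and Torrea \cite{ST}. Operators with time-independent coefficients were treated in \cite{BDS,BGMN}. More recently, for $(\partial_t-\Delta_x)^s$ and globally non-negative solutions, estimates involving only local norms were proved in \cite{CGL} and \cite[Proposition 1.3]{GOX}.

The operator
$$\cH=\partial_t-\divx(A(x,t)\nabla_x),\qquad (x,t)\in\R^n\times\R,$$
with measurable, non-symmetric and time-dependent coefficients, was considered by Litsg{\aa}rd and Nystr\"om \cite{LN}. For real $A$ they prove H\"older continuity and a Harnack inequality for solutions to $\cH^su=0$ in a parabolic cube, see \cite[Theorems 3.3 and 3.4]{LN}. They assume that
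$$u\in\dom(\cH^{\bar s}),\qquad \bar s=\max\{1/2,s+\varepsilon\},\quad\varepsilon>0,$$
and that $u$ is bounded in the whole past. For the Harnack inequality $u$ must also be non-negative in the whole past. Their constants and their H\"older exponent depend on $s$ and $\bar s$. Whether $u\in\dom(\cH^s)$ is enough when $s\neq1/2$ is left open in \cite[Section 7]{LN}. To our knowledge these are the best available results for such coefficients.

In this paper we answer this question and go further in four respects.
\begin{enumerate}
\item We assume of $u$ only an integrability condition which gives the equation a meaning. Every function in $L^p(\R^{n+1})$, $1\le p\le\infty$, satisfies it.
\item The constants depend only on $n$ and the ellipticity of $A$. The Harnack inequality requires only local non-negativity, at the price of a tail term which, for bounded functions, is $O(1-s)$.
\item The H\"older estimate holds for $\cH^s$ with exponent $\alpha\in(0,1]$ if and only if it holds for $\cH$ with the same exponent.
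\item The powers $\cH^s$ may be replaced by complete Bernstein functions $\Phi(\cH)$, such as $\cH+\cH^s$ or $\log(1+\cH)$. The H\"older estimate is uniform in $\Phi$, and we determine exactly when the scale invariant Harnack inequality holds.
\end{enumerate}

We do not use an extension variable. Let $\cS(\rho)=e^{-\rho\cH}$, fix $T\in\R$, and set
\begin{equation}\label{introF}
F_T(x,t)=\frac{\sin\pi s}{\pi}\int_0^\infty\Bigl(\frac{T-t}{\rho}\Bigr)^s\frac{\cS(\rho)u(x,t)}{T-t+\rho}\dd\rho,\qquad t<T.
\end{equation}
This is an average of $u$ with respect to a probability measure. Our main observation is that
\begin{equation}\label{introid}
\cH F_T=\frac{(T-t)^{s-1}}{\Gamma(s)}\,\cH^su,\qquad F_T(\cdot,T)=u(\cdot,T).
\end{equation}
Thus every time slice of a solution to $\cH^su=0$ is a time slice of a solution to $\cH F=0$, with the same coefficients and in the same domain.

\subsection{Organization of the paper}
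Section \ref{prelim} contains the local theory and the definition of solutions. The results are stated in Section \ref{main}. In Section \ref{over} we study the measures used for averaging, and in Section \ref{red} we reduce the non-local equation to the local one. The regularity estimates are proved in Section \ref{reg} and their sharpness in Section \ref{sharp}. Section \ref{conc} lists some questions which we do not treat.

\section{Parabolic operators, their powers and the local theory}\label{prelim}

We write $z=(x,t)$ and $\zeta=(y,\tau)$ for points of $\R^{n+1}$, and we let
$$d(z,\zeta)=|x-y|+|t-\tau|^{1/2},\qquad Q_r(z)=\{\zeta:\ |y_i-x_i|<r\ \text{for all }i,\ t-r^2<\tau<t\}.$$
We put $Q_r=Q_r(0)$ and $v_\pm=\max\{\pm v,0\}$. Except in Section \ref{complex}, all functions are real, and $A$ is a real measurable matrix with
$$c_1|\xi|^2\le A(x,t)\xi\cdot\xi,\qquad |A(x,t)\xi\cdot\xi'|\le c_2|\xi||\xi'|,\qquad \xi,\xi'\in\R^n.$$
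A constant is \emph{structural} if it depends only on $n,c_1,c_2$. The letter $c$ always denotes a structural constant.

Let $V$ be the space of $u\in L^2(\R^{n+1})$ with $\nabla_xu,\,D_t^{1/2}u\in L^2$. Then $\cH$ maps $V$ to $V'$, and its restriction to $\dom(\cH)=\{u\in V:\cH u\in L^2\}$ is maximal accretive \cite[Lemma 4]{AE}. The adjoint $\cH^*$ is obtained in the same way from $-\partial_t-\divx(A^*\nabla_x)$.

\subsection{Local estimates}
A \emph{weak solution} in an open set $O$ is a distributional solution to $\cH v=0$ with $v,\nabla_xv\in L^2_{\rm loc}(O)$. We use the following classical facts, which do not require symmetry of $A$, see \cite{Mo,Ar} and \cite[Chapter VI]{Li}. Weak solutions are continuous. If $v$ is a weak solution near $\overline{Q_R(z)}$, then
\begin{equation}\label{moser}
v_\pm(z)\le c\fint_{Q_R(z)}v_\pm .
\end{equation}
If $v\ge0$ is a weak solution in $\Omega\times(t_1,t_2)$, where $\Omega$ is a cube, then
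\begin{equation}\label{locH}
v(x,t)\le Cv(x',t')
\end{equation}
whenever $x,x'\in\Omega$ have distance at least $\delta$ to $\partial\Omega$ and $t_1+2\delta\le t+\delta\le t'<t_2$. Here $C$ depends only on $n,c_1,c_2,\delta$ and an upper bound for the size of the cylinder.

We call $\alpha\in(0,1]$ a \emph{H\"older exponent of $\cH$} if there is $C_\alpha\ge1$ such that
\begin{equation}\label{Dalpha}
|v(z)-v(z')|\le C_\alpha\Bigl(\frac{d(z,z')}{R}\Bigr)^\alpha\sup_{Q_R(z)}|v|,\qquad z'\in\overline{Q_R(z)},
\end{equation}
for all $z,R$ and all weak solutions $v$ near $\overline{Q_R(z)}$. By Nash's theorem this holds with some structural $\alpha$ and $C_\alpha$.

\subsection{The semigroup}
Let $K(z,\zeta)$ be the fundamental solution of Aronson \cite{Ar}, extended by zero for $t\le\tau$. For $t>\tau$,
\begin{equation}\label{gauss}
0\le K(z,\zeta)\le \frac{c}{(t-\tau)^{n/2}}\,e^{-\frac{|x-y|^2}{c(t-\tau)}},\qquad\int K(z,\zeta)\dd x=\int K(z,\zeta)\dd y=1.
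\end{equation}
The kernel represents the energy solutions to the Cauchy problem and satisfies the Chapman--Kolmogorov identity, and $K(\cdot,\zeta)$ is a weak solution away from $\zeta$. Hence
$$\cS(\rho)u(x,t)=\int K(x,t,y,t-\rho)u(y,t-\rho)\dd y,\qquad \cS(0)=I,$$
is a positive contraction semigroup on every $L^p(\R^{n+1})$, strongly continuous if $p<\infty$. Its Laplace transform has kernel $e^{-\sigma(t-\tau)}K$. This is also the kernel of $(\sigma+\cH)^{-1}$, see \cite[Lemma 4.3]{AEN1} or the proof of \cite[Lemma 6.2]{LN}. Thus $-\cH$ generates $\cS$ on $L^2$, and $-\cH^*$ generates $\cS^*$. For $\phi\in\dom(\cH^*)$ and $\gamma=\gamma(t)\in C_0^\infty(\R)$ we have $\gamma\phi\in\dom(\cH^*)$ and
\begin{gather}
\phi-\cS^*(\ell)\phi=\int_0^\ell\cS^*(\rho)\cH^*\phi\dd\rho,\label{ftc}\\
\cH^*(\gamma\phi)=\gamma\cH^*\phi-\gamma'\phi,\qquad \cS^*(\rho)(\gamma\phi)=\gamma(\cdot+\rho)\cS^*(\rho)\phi.\label{comm}
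\end{gather}
The last identity holds for all $\phi\in L^2$.

\subsection{The operators $\cH^s$ and $\Phi(\cH)$}
Let $\cB$ be the class of unbounded functions
$$\Phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda\ell})m(\ell)\dd\ell,$$
where $b\ge0$, $m$ is completely monotone and $\int_0^\infty\min\{1,\ell\}m(\ell)\dd\ell<\infty$. These are the unbounded complete Bernstein functions vanishing at $0$. A non-zero function is complete Bernstein if and only if its reciprocal is a Stieltjes function \cite[Theorem 7.3]{SSV}. Hence $1/\Phi$ is the Laplace transform of a completely monotone function $g>0$, the \emph{potential density}. Non-zero completely monotone functions are smooth, positive, non-increasing and log-convex. We set $g=0$ on $(-\infty,0]$ and
$$G(a)=\int_{-\infty}^ag,\qquad \bar m(\rho)=\int_\rho^\infty m,\qquad \mu=b\delta_0+\bar m(\rho)\dd\rho\quad\text{on }[0,\infty).$$
The Laplace transform of $\mu$ is $\Phi(\lambda)/\lambda$. Therefore
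\begin{equation}\label{sonine}
\mu*g=1\quad\text{on }(0,\infty).
\end{equation}
Note also that $G(a)\le e^a/\Phi(1)$. On $\dom(\cH^*)$ we have Phillips' formula
\begin{equation}\label{phillips}
\Phi(\cH^*)\phi=b\cH^*\phi+\int_0^\infty(\phi-\cS^*(\ell)\phi)\,m(\ell)\dd\ell .
\end{equation}
The fractional powers correspond to
\begin{equation}\label{power}
\Phi(\lambda)=\lambda^s,\qquad b=0,\qquad m(\ell)=\frac{s\,\ell^{-1-s}}{\Gamma(1-s)},\qquad g(a)=\frac{a^{s-1}}{\Gamma(s)}.
\end{equation}

\subsection{Definition of solutions}
Smooth functions need not belong to $\dom(\cH^*)$, so we use test functions adapted to the operator. For $O\subset\R^{n+1}$ open, let
$$\cT(O)=\{\phi\in\dom(\cH^*):\ \operatorname{supp}\phi\text{ is a compact subset of }O,\ \cH^*\phi\in L^\infty\}.$$
Let $\phi\in\cT(O)$ and $\psi=\cH^*\phi$. Then $\operatorname{supp}\psi\subset\operatorname{supp}\phi$. On any bounded set $\cS^*(\ell)\phi$ vanishes for large $\ell$, so \eqref{ftc} and \eqref{phillips} give, almost everywhere,
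\begin{equation}\label{testrep}
\phi(\zeta)=\int_0^\infty\cS^*(\rho)\psi(\zeta)\dd\rho=\int\psi(z)K(z,\zeta)\dd z,\qquad \Phi(\cH^*)\phi=\int\cS^*(\rho)\psi\dd\mu(\rho).
\end{equation}
In particular $\phi$ is bounded. By \eqref{comm}, $\cT(O)$ is stable under multiplication by smooth functions of $t$. For $f\ge0$ we put
$$Jf(z)=\int_0^\infty\cS(\ell)f(z)\,m(\ell)\dd\ell=\int_{\{\tau<t\}}K(z,\zeta)\,m(t-\tau)f(\zeta)\dd\zeta.$$

\begin{defn}\label{solu}
A measurable function $u$ on $\R^{n+1}$ is \emph{admissible in $O$} if $u\in L^1_{\rm loc}(O)$ and $J(|u|\chi_{N^c})\in L^1(E)$ whenever $E$ is compact, $N$ is open and $E\subset N\subset O$. It is a \emph{solution to $\Phi(\cH)u=0$ in $O$} if it is admissible in $O$ and
$$\int_{\R^{n+1}}u\,\Phi(\cH^*)\phi=0\qquad\text{for all }\phi\in\cT(O).$$
\end{defn}

The integral converges absolutely. Indeed, $\Phi(\cH^*)\phi$ is bounded, and outside $E=\operatorname{supp}\phi$ its modulus is at most $\|\phi\|_\infty\int_0^\infty\cS^*(\ell)\chi_E\,m(\ell)\dd\ell$.

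\begin{rem}\label{classes}
By \eqref{gauss}, the norm of $\cS^*(\ell)\chi_E$ in $L^1(N^c)\cap L^\infty(N^c)$ is $O(\min\{1,\ell\})$. Hence every $u\in L^p(\R^{n+1})$, $1\le p\le\infty$, is admissible. If $u\in\dom(\cH^s)$ and $\cH^su=0$ in $O$, as in \cite{LN}, then $\langle u,(\cH^*)^s\phi\rangle=\langle\cH^su,\phi\rangle=0$, so $u$ is a solution in our sense.

The same is true of energy solutions, that is, of $u\in\dom(\cH^{s/2})$ such that
$$\langle\cH^{s/2}u,(\cH^*)^{s/2}\phi\rangle=0\qquad\text{for all }\phi\in C_0^\infty(O).$$
Indeed, $\dom((\cH^*)^{1/2})=V$ by \cite{AEN}, and the mollifications of $\phi\in\cT(O)$ converge to $\phi$ in $V$. For complex valued solutions one takes real and imaginary parts.
\end{rem}

\section{Statement of our results}\label{main}

Given $\Phi\in\cB$ and $a>0$, we define a measure on $[0,\infty)$ by
$$\pi_a=bg(a)\delta_0+P(a,\rho)\dd\rho,\qquad P(a,\rho)=\int_0^ag(a-\sigma)m(\rho+\sigma)\dd\sigma.$$
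Its mass is $(\mu*g)(a)=1$. For $T\in\R$ we let $O_T=O\cap\{t<T\}$ and
\begin{equation}\label{FT}
F_T(z)=F_T[u](z)=\int\cS(\rho)u(z)\dd\pi_{T-t}(\rho),\qquad t<T.
\end{equation}
In the case \eqref{power} the integrand defining $P$ is a constant multiple of the $\sigma$-derivative of $((a-\sigma)/(\rho+\sigma))^s$. This gives
\begin{equation}\label{Ps}
P(a,\rho)=\frac{\sin\pi s}{\pi}\,\frac{a^s}{\rho^s(a+\rho)},
\end{equation}
and \eqref{FT} becomes \eqref{introF}. Our first theorem takes the place of the extension theorem.

\begin{thm}\label{transfer}
Let $\Phi\in\cB$ and let $u$ be admissible in $O$. Then $u$ is a solution to $\Phi(\cH)u=0$ in $O$ if and only if, for every $T$, the function $F_T$ agrees almost everywhere with a weak solution to $\cH F=0$ in $O_T$. In this case $u$ has a continuous representative in $O$, and the continuous representatives satisfy
$$F_T(z)\to u(x,T)\qquad\text{as }O_T\ni z\to(x,T)\in O.$$
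\end{thm}

From now on solutions are identified with their continuous representatives. We introduce
$$\Tail(u;z_0,r)=\frac1{\Phi(r^{-2})}\fint_{Q_{3r}(z_0)}J\bigl(|u|\chi_{Q_{4r}(z_0)^c}\bigr),\qquad z_0=(x_0,t_0).$$
By \eqref{gauss}, $\cS(\ell)\chi_{Q_{4r}(z_0)^c}\le c\min\{1,\ell^2/r^4\}$ in $Q_{3r}(z_0)$. Integration against $m$ gives
\begin{equation}\label{tailinf}
\Tail(u;z_0,r)\le c\|u\|_{L^\infty(\R^n\times(-\infty,t_0))}.
\end{equation}
For $\Phi(\lambda)=\lambda^s$ the same computation gives \eqref{tailinf} with $c(1-s)$ in place of $c$.

\begin{thm}\label{Holder}
Let $\alpha$ be any H\"older exponent of $\cH$. Let $u$ be a solution in $Q_{4r}(z_0)$ to $\cH^su=0$, $s\in(0,1)$, or more generally to $\Phi(\cH)u=0$, $\Phi\in\cB$. Put
$$M=\fint_{Q_{4r}(z_0)}|u|+\Tail(u;z_0,r).$$
Then, for all $z,z'\in Q_{2r}(z_0)$,
$$|u(z)|\le cM,\qquad |u(z)-u(z')|\le c\,C_\alpha\Bigl(\frac{d(z,z')}{r}\Bigr)^\alpha M.$$
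The constant $c$ is structural. In particular, it does not depend on $s$ or $\Phi$.
\end{thm}

As in \cite{LN}, we let
\begin{align*}
Q_{2r}^-(z_0)&=Q_{2r}(z_0)\cap\{t_0-3r^2/4<t<t_0-r^2/2\},\\
Q_{2r}^+(z_0)&=Q_{2r}(z_0)\cap\{t_0-r^2/4<t<t_0\}.
\end{align*}

\begin{thm}\label{Harnack}
Let $s\in(0,1)$, and let $u$ be a solution to $\cH^su=0$ in $Q_{4r}(z_0)$ with $u\ge0$ in $Q_{4r}(z_0)$. Then
\begin{equation}\label{H}
\sup_{Q_{2r}^-(z_0)}u\le C\Bigl(\inf_{Q_{2r}^+(z_0)}u+\Tail(u_-;z_0,r)\Bigr),
\end{equation}
where $C$ depends only on $n,c_1,c_2$. More generally, let $\Phi\in\cB$ satisfy
\begin{equation}\label{doub}
g(a)\le\Lambda g(2a)
\end{equation}
for $0<a\le r^2$. Then \eqref{H} holds for solutions to $\Phi(\cH)u=0$ which are non-negative in $Q_{4r}(z_0)$, with $C=C(n,c_1,c_2,\Lambda)$.
\end{thm}

By Remark \ref{classes} and \eqref{tailinf}, these two theorems contain \cite[Theorems 3.3 and 3.4]{LN} and extend them to all of $\dom(\cH^s)$. The next theorem shows that the exponent in Theorem \ref{Holder} and the condition \eqref{doub} are sharp for each individual matrix $A$.

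\begin{thm}\label{Sharp}
Fix $A$.
\begin{enumerate}
\item[(i)] Let $s\in(0,1)$ and $\alpha\in(0,1]$. Assume that there is $C$ such that
$$|u(z)-u(z')|\le C(d(z,z')/r)^\alpha\|u\|_{L^\infty(\R^{n+1})},\qquad z,z'\in Q_r(z_0),$$
for all $z_0,r$ and all bounded solutions to $\cH^su=0$ in $Q_{4r}(z_0)$. Then $\alpha$ is a H\"older exponent of $\cH$.
\item[(ii)] Let $\Phi\in\cB$. Assume that \eqref{H} holds, with one constant, for all $z_0,r$ and all bounded, globally non-negative solutions to $\Phi(\cH)u=0$ in $Q_{4r}(z_0)$. Then \eqref{doub} holds for some $\Lambda$ and all $a>0$.
\end{enumerate}
\end{thm}

\begin{rem}
By Karamata's Tauberian theorem and the monotone density theorem, \eqref{doub} holds for all $a>0$ if $\Phi$ varies regularly, with positive indices, at $0$ and at $\infty$. Examples are $\lambda+\lambda^s$ and $(1+\lambda)^s-1$. On the other hand, let $\lambda_j=4^{j^2}$ and
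$$g(a)=1+\sum_{j\ge1}\lambda_j^{1/2}e^{-\lambda_ja}.$$
The Laplace transform of $g$ is a Stieltjes function which tends to $\infty$ at $0$ and to $0$ at $\infty$. So $g$ is the potential density of some $\Phi\in\cB$. For each $L>0$ we have $g(L/\lambda_j)/g(2L/\lambda_j)\to e^L$ as $j\to\infty$. For this $\Phi$ the H\"older estimate holds, but the scale invariant Harnack inequality fails.
\end{rem}

\subsection{Proofs}
We prove \eqref{introid} by duality, and a lemma of Weyl type then shows that $F_T$ is a weak solution. This gives the regularity of $u$ in $x$. To compare different times we must compare $F_T$ with $F_{T'}$, that is, $\pi_a$ with $\pi_{a'}$. A bound for $\partial_a\pi_a$ leads to the H\"older estimate, and the monotonicity of $\pi_a/g(a)$ leads to the Harnack inequality. Both comparisons degenerate like a power of $a=T-t$. This is harmless, because \eqref{moser} remains true with a weight vanishing to any finite order at the top of the cube.

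\subsection{Perspectives: overshoots and averaging formulas}
The measure $\pi_a$ is the classical law of the overshoot above the level $a$ of the subordinator with Laplace exponent $\Phi$, and \eqref{Ps} is the Dynkin--Lamperti law, see \cite[Chapter III]{Be}. Stopping a subordinate process when the subordinator passes the exit time of the underlying process is an idea from probabilistic potential theory, see Song and Vondra\v cek \cite{SV}. It motivates \eqref{FT}, although our proofs use no probability.

The kernel \eqref{Ps} also occurs in the solution formula of Willems \cite{Wi} for autonomous equations $(\partial_t+L)^su=0$ on a half-line in time, where there is no localization in space. A different representation of $s$-harmonic functions in a ball through harmonic functions is given in \cite{DGV}. Extension problems for complete Bernstein functions of the Laplacian are constructed in \cite{KM}. Harnack inequalities with a tail of $u_-$ go back to Kassmann \cite{Ka}, who showed that such a term is needed already for $(-\Delta)^s$. Our tail is modelled on the time-integrated tail of Kassmann and Weidner \cite{KW}, whose equations are local in time.

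\section{The overshoot measures}\label{over}

For $R>0$ we let
$$\nu_R=G(R)\Bigl(b\delta_0+\Bigl(\int_0^Rm(\rho+\sigma)\dd\sigma\Bigr)\dd\rho\Bigr).$$
By \eqref{sonine}, its mass is $G(R)\mu([0,R])\le\int_0^{2R}\mu*g=2R$. As $m$ is non-increasing,
\begin{equation}\label{bym}
\pi_a\le G(a)\,m(\rho)\dd\rho,\qquad \nu_R\le RG(R)\,m(\rho)\dd\rho\qquad\text{on }(0,\infty).
\end{equation}

\begin{lem}\label{pibounds}
If $0<a\le a'\le R$, then
$$a\,\pi_a\le4\nu_R,\qquad a^2|\pi_{a'}-\pi_a|\le36(a'-a)\nu_R.$$
\end{lem}

\begin{proof}
Let $h\ge0$ be smooth, non-increasing and convex, and let $I=\int_0^ah$. On $[a/2,a]$ we have $h\le2I/a$ and $|h'|\le4h(a/4)/a\le16I/a^2$. With $h=g$ this handles the atoms. For the densities we write $m_\rho=m(\rho+\cdot)$ and
\begin{align*}
P(a,\rho)&=\int_0^{a/2}\bigl(g(\sigma)m_\rho(a-\sigma)+m_\rho(\sigma)g(a-\sigma)\bigr)\dd\sigma,\\
\partial_aP(a,\rho)&=g(a/2)m_\rho(a/2)+\int_0^{a/2}\bigl(g(\sigma)m_\rho'(a-\sigma)+m_\rho(\sigma)g'(a-\sigma)\bigr)\dd\sigma.
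\end{align*}
Taking $h=g$ and $h=m_\rho$ we get $aP\le4G(a)\int_0^am_\rho$ and $a^2|\partial_aP|\le36G(a)\int_0^am_\rho$. It remains to integrate the second estimate from $a$ to $a'$.
\end{proof}

Let $h\in L^1_{\rm loc}(\R)$ vanish on $(-\infty,0]$ and be $C^1$ on $(0,\infty)$. For $a>0$,
$$Dh(a):=bh'(a)+\int_0^\infty(h(a)-h(a-\ell))m(\ell)\dd\ell=(\mu*h)'(a).$$
The equality follows from Fubini's theorem if $h\in C_0^1(\R)$, and by differentiation under the integral sign if $h$ vanishes near $a$. A general $h$ is a sum of two such functions. Since $P(\cdot,\rho)$ is the convolution of $g$ and $m_\rho\chi_{(0,\infty)}$, \eqref{sonine} yields
\begin{equation}\label{Dg}
Dg(a)=0,\qquad D(P(\cdot,\rho))(a)=m(a+\rho),\qquad a>0.
\end{equation}

For fractional powers the next lemma can be read off from \eqref{Ps}. In general we use log-convexity, in the spirit of the argument of de Bruijn and Erd\H os \cite{dBE} for renewal sequences.

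\begin{lem}\label{mono}
If $0<a\le a'$, then $\pi_a/g(a)\le\pi_{a'}/g(a')$.
\end{lem}

\begin{proof}
The atoms agree, so we may assume that $m>0$. Fix $\rho>0$. The quotient $P(a,\rho)/g(a)$ is positive and continuous, and it tends to $0$ as $a\to0$ by \eqref{bym}. It suffices to show that once it has reached a value $\beta>0$, it never falls below $\beta$.

Let $a_0$ be the first point where it equals $\beta$, and put $h=P(\cdot,\rho)-\beta g$. Then $h<0$ on $(0,a_0)$, $h(a_0)=0$ and $h'(a_0)\ge0$. For $a\ge a_0$ let
$$q(a)=m(a+\rho)-\int_0^{a_0}|h(\sigma)|\,m(a-\sigma)\dd\sigma.$$
By \eqref{Dg} we have $q(a_0)=bh'(a_0)\ge0$ and, for $a>a_0$,
\begin{equation}\label{qeq}
q(a)=bh'(a)+\int_0^{a-a_0}(h(a)-h(a-\ell))m(\ell)\dd\ell+h(a)\bar m(a-a_0).
\end{equation}
As $m$ is log-convex, $m(a-\sigma)/m(a+\rho)$ is non-increasing in $a$. Hence $q(a)/m(a+\rho)$ is non-decreasing, and $q\ge0$ on $[a_0,\infty)$.

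Suppose that $h(a_1)<0$ for some $a_1>a_0$, and let $a$ be a minimum point of $h$ on $[a_0,a_1]$. Then the first two terms on the right of \eqref{qeq} are non-positive and the third is negative. This contradicts $q(a)\ge0$.
\end{proof}

\section{Reduction to the local equation}\label{red}

We begin with the lemma of Weyl type. Its proof is the duality argument familiar from Runge approximation, see \cite{La}.

\begin{lem}\label{weyl}
A function $F\in L^1_{\rm loc}(O)$ agrees almost everywhere with a weak solution in $O$ if and only if $\int F\,\cH^*\phi=0$ for all $\phi\in\cT(O)$.
\end{lem}

\begin{proof}
Assume that the integrals vanish. Let $Q$ be a parabolic cube with $\overline Q\subset O$, and let $X$ be the space of integrable weak solutions in $Q$. By \eqref{moser} and Caccioppoli's inequality, $X$ is closed in $L^1(Q)$. Let $\psi\in L^\infty(Q)$ annihilate $X$, extend it by zero, and put
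$$\phi(\zeta)=\int_Q\psi(z)K(z,\zeta)\dd z=\int_0^\infty\cS^*(\rho)\psi(\zeta)\dd\rho.$$
If $\zeta\notin\overline Q$, then $K(\cdot,\zeta)\in X$ and so $\phi(\zeta)=0$. Thus $\phi$ is bounded and supported in $\overline Q$. Moreover, $\phi-\cS^*(\ell)\phi=\int_0^\ell\cS^*(\rho)\psi\dd\rho$, so $\phi\in\dom(\cH^*)$ and $\cH^*\phi=\psi$. Hence $\phi\in\cT(O)$ and $\int F\psi=0$. By the Hahn--Banach theorem, $F|_Q\in X$.

Conversely, let $F$ be a weak solution and $\phi\in\cT(O)$. Take $\eta\in C_0^\infty(O)$ equal to $1$ near $\operatorname{supp}\phi$. Then $\eta F\in L^2(\R;W^{1,2})\cap W^{1,2}(\R;W^{-1,2})\subset V$, and $\int F\,\cH^*\phi=\langle\cH(\eta F),\phi\rangle_{V',V}$. This pairing vanishes for fine mollifications of $\phi$, and hence for $\phi$.
\end{proof}

\begin{lem}\label{approx}
Let $u$ be admissible in $O$. Then $F_T[|u|]\in L^1_{\rm loc}(O_T)$ for every $T$, and
$$\int\cS(\rho)u\dd\pi_a(\rho)\to u\quad\text{in }L^1_{\rm loc}(O)\text{ as }a\to0.$$
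\end{lem}

\begin{proof}
For any measurable sets $E\subset N$ we may split $u=u\chi_N+u\chi_{N^c}$. Contractivity on $L^1$ and \eqref{bym} give
\begin{equation}\label{Wbound}
\int_E\int\cS(\rho)|u|\dd\nu_R(\rho)\dd z\le2R\int_N|u|+RG(R)\int_EJ(|u|\chi_{N^c}).
\end{equation}
Now let $E$ be compact and let $N$ be open and relatively compact in $O$. The first claim follows from \eqref{Wbound} and Lemma \ref{pibounds}.

By \eqref{bym}, $\pi_a((\delta,\infty))\le G(a)\bar m(\delta)\to0$ for each $\delta>0$. Strong continuity on $L^1$ therefore gives the second claim for $u\chi_N$. The contribution of $u\chi_{N^c}$ on $E$ is at most $G(a)J(|u|\chi_{N^c})$, which tends to $0$ in $L^1(E)$.
\end{proof}

\begin{lem}\label{identity}
Let $u$ be admissible in $O$, let $\phi\in\cT(O_T)$ and put $\gamma(t)=g(T-t)$. Then $\gamma\phi\in\cT(O_T)$ and
\begin{equation}\label{key}
\int F_T[u]\,\cH^*\phi=\int u\,\Phi(\cH^*)(\gamma\phi).
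\end{equation}
\end{lem}

\begin{proof}
The function $\gamma$ is smooth near the support of $\phi$, so $\gamma\phi\in\cT(O_T)$. Let $\psi=\cH^*\phi$. Lemma \ref{approx} allows us to use Fubini's theorem. By \eqref{comm}, the left side of \eqref{key} equals $\int u\,\Xi$, where $\Xi(\zeta)=0$ for $\tau\ge T$ and, with $a=T-\tau>0$,
$$\Xi(\zeta)=bg(a)\psi(\zeta)+\int_0^aP(a-\rho,\rho)\,\cS^*(\rho)\psi(\zeta)\dd\rho.$$
Now $P(a-\rho,\rho)=\int_\rho^ag(a-\ell)m(\ell)\dd\ell$. Changing the order of integration and using \eqref{ftc}, we get
$$\Xi=bg(a)\psi+\int_0^\infty g(a-\ell)\bigl(\phi-\cS^*(\ell)\phi\bigr)m(\ell)\dd\ell.$$
On the other hand, $\Phi(\cH^*)(\gamma\phi)$ vanishes for $\tau\ge T$. For $\tau<T$, \eqref{comm} and \eqref{phillips} give
$$\Phi(\cH^*)(\gamma\phi)=bg(a)\psi+bg'(a)\phi+\int_0^\infty\bigl(g(a)\phi-g(a-\ell)\cS^*(\ell)\phi\bigr)m(\ell)\dd\ell.$$
Hence $\Phi(\cH^*)(\gamma\phi)-\Xi=\phi\,Dg(a)$, which is zero by \eqref{Dg}.
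\end{proof}

These lemmas prove the equivalence in Theorem \ref{transfer}. If $u$ is a solution, then the right side of \eqref{key} vanishes, and $F_T$ is a weak solution by Lemma \ref{weyl}. For the converse, note that every element of $\cT(O)$ has the form $\gamma\phi$ with $\phi\in\cT(O_T)$ once $T$ is large, since $g$ is smooth and positive. The rest of Theorem \ref{transfer} is proved in the next section.

\section{Local regularity}\label{reg}

We first insert a weight in \eqref{moser}, by a standard absorption argument.

\begin{lem}\label{weighted}
Let $\kappa\ge0$ and let $v$ be a weak solution near $\overline{Q_R(z)}$. Then
$$v_\pm(z)\le C\fint_{Q_R(z)}\Bigl(\frac{t-\tau}{R^2}\Bigr)^\kappa v_\pm(\zeta)\dd\zeta,\qquad C=C(n,c_1,c_2,\kappa).$$
\end{lem}

\begin{proof}
We may assume that $z=0$ and $R=1$. Put $f=v_\pm$, $p=n+2+2\kappa$ and
$$I=\int_{Q_1}|\tau|^\kappa f,\qquad B=\sup_{0<\varrho<1}(1-\varrho)^p\sup_{Q_\varrho}f<\infty.$$
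Let $w\in Q_\varrho$, $h=(1-\varrho)/2$ and $\delta\in(0,1)$. Then $Q_h(w)\subset Q_{\varrho+h}$, where $f\le Bh^{-p}$. The part of $Q_h(w)$ on which $|\tau|<\delta h^2$ has relative measure at most $\delta$. By \eqref{moser},
$$f(w)\le c\delta Bh^{-p}+ch^{-n-2}(\delta h^2)^{-\kappa}I.$$
Thus $B\le2^pc(\delta B+\delta^{-\kappa}I)$. For small $\delta$ this gives $f(0)\le B\le CI$.
\end{proof}

In the next two proofs we replace $A$ by $A(x_0+rx,t_0+r^2t)$, transform $u$ likewise, and replace $\Phi$ by $\Phi(r^{-2}\lambda)/\Phi(r^{-2})$. This preserves $c_1$, $c_2$, $C_\alpha$ and the tail, and it replaces $g$ by a multiple of $g(r^2\cdot)$. We may therefore assume that $z_0=0$, $r=1$ and $\Phi(1)=1$. In particular $G(9)\le e^9$.

\subsection{Proof of Theorem \ref{Holder} and Theorem \ref{transfer}}\label{pfHolder}
Assume that $M<\infty$, and let
$$W=\int|\cS(\rho)u|\dd\nu_9(\rho).$$
By \eqref{Wbound} with $E=Q_3$ and $N=Q_4$, we have $\int_{Q_3}W\le cM$. Let $T\le T'\le0$. Lemma \ref{pibounds} shows that
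\begin{equation}\label{byW}
(T-t)|F_T|\le4W,\qquad (T-t)^2|F_{T'}-F_T|\le36(T'-T)W
\end{equation}
in $Q_3\cap\{t<T\}$, outside a null set independent of $T$ and $T'$.

By Section \ref{red}, $F_T$ has a continuous representative $\tilde F_T$ which is a weak solution in $Q_4\cap\{t<T\}$. For $z\in Q_{5/2}$ with $t<T$ we have $Q_{1/2}(z)\subset Q_3$, and $t-\tau\le T-\tau$ on this cube. We apply Lemma \ref{weighted} there, to $\tilde F_T$ with $\kappa=1$ and to $\tilde F_{T'}-\tilde F_T$ with $\kappa=2$. The result is
\begin{equation}\label{Fsup}
|\tilde F_T|\le cM,\qquad|\tilde F_{T'}-\tilde F_T|\le cM(T'-T)\qquad\text{in }Q_{5/2}\cap\{t<T\}.
\end{equation}
It follows that
\begin{equation}\label{Fhol}
|\tilde F_T(z)-\tilde F_T(z')|\le c\,C_\alpha M\,d(z,z')^\alpha,\qquad z,z'\in Q_2\cap\{t<T\}.
\end{equation}
Indeed, if $d(z,z')\le1/2$ we use \eqref{Dalpha} with $R=1/2$ at the later of the two points. Otherwise \eqref{Fsup} suffices. Hence $\tilde F_T$ extends continuously to $Q_2\cap\{t\le T\}$, and \eqref{Fsup} and \eqref{Fhol} hold on this set.

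Define $\tilde u(x,t)=\tilde F_t(x,t)$ on $Q_2$. Then $|\tilde u|\le cM$ and, for $z,z'\in Q_2$ with $t'\le t$,
\begin{align*}
|\tilde u(z)-\tilde u(z')|&\le|\tilde F_t(z)-\tilde F_t(z')|+|\tilde F_t(z')-\tilde F_{t'}(z')|\\
&\le c\,C_\alpha M\,d(z,z')^\alpha+cM(t-t')\le c\,C_\alpha M\,d(z,z')^\alpha.
\end{align*}

We check that $\tilde u=u$ almost everywhere. For almost every $z\in Q_2$ we have $W(z)<\infty$ and $F_T(z)=\tilde F_T(z)$ for all rational $T\in(t,0)$. Both sides are continuous in $T$, by \eqref{byW} and \eqref{Fsup}, so they agree for all $T\in(t,0)$. For such $z$,
$$\tilde u(z)=\lim_{a\to0}\tilde F_{t+a}(z)=\lim_{a\to0}\int\cS(\rho)u(z)\dd\pi_a(\rho).$$
By Lemma \ref{approx} this equals $u(z)$ almost everywhere. The estimates of Theorem \ref{Holder} follow.

Finally, let $u$ be a solution in an open set $O$. Each point of $O$ lies in some $Q_{2r}(z_0)$ with $\overline{Q_{4r}(z_0)}\subset O$. For this cube $M<\infty$: in Definition \ref{solu} take $E=\overline{Q_{3r}(z_0)}$, and let $N$ be $Q_{4r}(z_0)$ prolonged slightly beyond $t_0$. The argument above shows that $u$ is continuous in $O$ and that $u(\cdot,T)$ is the boundary value of $\tilde F_T$. This completes the proof of both theorems.\qed

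\subsection{Proof of Theorem \ref{Harnack}}
For $\Phi(\lambda)=\lambda^s$, condition \eqref{doub} holds with $\Lambda=2$ for every $s$. So it suffices to prove the general statement. We may assume that $\Theta=\Tail(u_-;0,1)$ is finite, and we now write $F_T$ for the continuous representative.

Put $\kappa=\log_2\Lambda$. Iterating \eqref{doub} gives $g(a)\le\Lambda(a'/a)^\kappa g(a')$ for $0<a\le a'\le1$. Thus, by Lemma \ref{mono},
\begin{equation}\label{picomp}
a^\kappa\pi_a\le\Lambda\pi_{a'},\qquad0<a\le a'\le1.
\end{equation}
Fix $(x,T)\in Q_2^-(0)$ and $(x',T')\in Q_2^+(0)$. As $u_-=0$ in $Q_4$, \eqref{bym} gives
\begin{equation}\label{neg}
\int_{Q_3\cap\{t<T'\}}F_{T'}[u_-]\le G(9)\int_{Q_3}J(u_-)\le c\Theta.
\end{equation}
Since $(F_{T'})_-\le F_{T'}[u_-]$, it follows from \eqref{moser} that $F_{T'}+c\Theta\ge0$ in $Q_{5/2}\cap\{t<T'\}$. We apply \eqref{locH} to this weak solution and let the later point tend to $(x',T')$. By Theorem \ref{transfer},
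\begin{equation}\label{upper}
F_{T'}\le c\,(u(x',T')+\Theta)\qquad\text{in }Q':=(-9/4,9/4)^n\times(-1,-1/2).
\end{equation}
Almost everywhere in $Q'\cap\{t<T\}$ we have, by \eqref{picomp},
$$(T-t)^\kappa(F_T)_+\le(T-t)^\kappa F_T[u_+]\le\Lambda F_{T'}[u_+]=\Lambda\bigl(F_{T'}+F_{T'}[u_-]\bigr).$$
If $-3/4<t_1<T$, then $Q_{1/4}(x,t_1)\subset Q'\cap\{t<T\}$. Lemma \ref{weighted}, \eqref{neg} and \eqref{upper} therefore give
$$F_T(x,t_1)\le C\int_{Q'\cap\{t<T\}}(T-t)^\kappa(F_T)_+\le C\,(u(x',T')+\Theta),$$
with $C=C(n,c_1,c_2,\Lambda)$. Letting $t_1\to T$ we obtain $u(x,T)\le C(u(x',T')+\Theta)$.\qed

\subsection{Complex coefficients}\label{complex}
The extension theorem of \cite{LN} allows complex coefficients. So does our reduction, on the natural domain. In this subsection $A$ is complex, bounded and uniformly accretive, and $\cS$ is the contraction semigroup on $L^2$ generated by $-\cH$.

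\begin{prop}
Let $s\in(0,1)$ and $u\in\dom(\cH^s)$. Then $F_T$, defined by \eqref{introF}, satisfies $\cH F_T=g(T-t)\cH^su$ weakly in $\{t<T\}$.

Assume in addition that weak solutions to $\cH v=0$ are continuous, satisfy \eqref{moser} with $|v|$ in place of $v_\pm$, and satisfy \eqref{Dalpha}. If $\cH^su=0$ in $Q_{4r}(z_0)$, then the estimates of Theorem \ref{Holder} hold with $M=r^{-(n+2)/2}\|u\|_2$, and with $c$ depending only on $n$ and the constant in \eqref{moser}.
\end{prop}

\begin{proof}
The first identity in \eqref{comm} is the product rule. The second follows from it, since both sides solve $w'=-\cH^*w$ with $w(0)=\gamma\phi$. The computation in Lemma \ref{identity} uses only \eqref{ftc}, \eqref{comm} and \eqref{Dg}. For $u\in L^2$ its use of Fubini's theorem is justified by Lemma \ref{pibounds} and contractivity on $L^2$. Hence \eqref{key} holds, with inner products, for all $\phi\in\dom(\cH^*)$ whose support in time is a compact subset of $(-\infty,T)$.

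We apply this to $\eta\phi$, where $\eta\in C_0^\infty((-\infty,T))$ is real and $\phi\in\dom(\cH^*)$ is arbitrary. It gives
$$\langle\eta F_T,\cH^*\phi\rangle=\langle\eta'F_T+\eta\,g(T-t)\cH^su,\phi\rangle.$$
Thus $\eta F_T\in\dom(\cH)$, and the equation for $F_T$ follows.

For the second claim we repeat Section \ref{pfHolder}. Lemma \ref{weighted} holds for $|v|$ with the same proof. The bound $\|W\|_2\le18\|u\|_2$ replaces \eqref{Wbound}, and strong continuity on $L^2$ replaces Lemma \ref{approx}.
\end{proof}

\section{Sharpness: proof of Theorem \ref{Sharp}}\label{sharp}

We return to real coefficients. Both parts of the theorem use the following bounded solutions.

\begin{lem}\label{product}
Let $\delta>0$ and $f\in L^\infty(\R^n)$, and put
$$v(z)=\int K(z,y,0)f(y)\dd y,\qquad k_\delta(t)=G(t)-G(t-\delta).$$
Then $u=k_\delta v$ is a solution to $\Phi(\cH)u=0$ in $\{t>\delta\}$, and $|u|\le G(\delta)\|f\|_\infty$.
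\end{lem}

\begin{proof}
The bound holds because $g$ is non-increasing on $(0,\infty)$. In particular $u$ is admissible. Let $\phi\in\cT(\{t>\delta\})$, $\psi=\cH^*\phi$ and $\Psi(t)=\int\psi(x,t)v(x,t)\dd x$. By the Chapman--Kolmogorov identity,
$$\int v(y,\tau)\,\cS^*(\rho)\psi(y,\tau)\dd y=\Psi(\tau+\rho),\qquad\tau>0.$$
Integrate this in $\rho$ for $\tau\in(0,\delta)$, where $\phi$ vanishes. By \eqref{testrep} we get $\int\Psi=0$. By \eqref{sonine}, $\mu*k_\delta=\delta$ on $(\delta,\infty)$. The second formula in \eqref{testrep} now gives
\[\int u\,\Phi(\cH^*)\phi=\int(\mu*k_\delta)\Psi=\delta\int\Psi=0.\qedhere\]
\end{proof}

\subsection{Proof of (i)}
Here $C$ may depend on $s$ and on the constant in the hypothesis. We first consider solutions to the Cauchy problem. Let $v=\int K(\cdot,y,\tau_0)f(y)\dd y$ with $|f|\le1$. We claim that
\begin{equation}\label{cauchy}
|v(z)-v(z')|\le C\Bigl(\frac{d(z,z')}{(t-\tau_0)^{1/2}}\Bigr)^\alpha,\qquad\tau_0<t'\le t.
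\end{equation}
After a translation we may assume that $\tau_0=0$. Define $r$ by $t=25r^2$, and let $z_0=(x,t+r^2/2)$ and $\delta=r^2$. By Lemma \ref{product}, $k_\delta v/G(\delta)$ is a solution in $Q_{4r}(z_0)$ which is bounded by $1$. So the hypothesis applies to it. On $Q_r(z_0)$ we have
$$k_\delta(\tau)/G(\delta)=\sigma^s-(\sigma-1)^s,\qquad\sigma=\tau/r^2\in[24,26],$$
and the reciprocal of this function of $\sigma$ is bounded and Lipschitz. This proves \eqref{cauchy} when $d(z,z')<r/2$, since then $z,z'\in Q_r(z_0)$. Otherwise \eqref{cauchy} follows from $|v|\le1$.

We now localize. For $\epsilon\in(0,1]$ let $\omega(\epsilon)\le2$ be the supremum of $|v(z)-v(z')|$, taken over all $z$ and $R$, all $z'\in\overline{Q_{\epsilon R}(z)}$, and all weak solutions $v$ near $\overline{Q_R(z)}$ with $|v|\le1$ on $Q_R(z)$. Fix such a $v$ and $\theta\in(0,1/4)$, and put $\tau_0=t-4\theta^2R^2$. Let $v_0$ solve the Cauchy problem from time $\tau_0$, with data equal to $v(\cdot,\tau_0)$ on the spatial cross-section of $Q_R(z)$ and to zero elsewhere.

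The difference $w=v-v_0$ has zero initial values on this cross-section. Extended by zero to earlier times, it is a weak solution near $\overline{Q_{R/2}(z)}$, and $|w|\le2$ on $Q_R(z)$. For $\zeta\in Q_{\theta R}(z)$, the set where $w\ne0$ has relative measure at most $64\theta^2$ in $Q_{R/4}(\zeta)$. So \eqref{moser} gives $|w|\le c\theta^2$ on $Q_{\theta R}(z)$. Using \eqref{cauchy} for $v_0$, and the definition of $\omega$ for $w$, we obtain
$$\omega(\epsilon)\le C(\epsilon/\theta)^\alpha+c\theta^2\omega(\epsilon/\theta),\qquad0<\epsilon\le\theta.$$
Choose $\theta$ with $c\theta\le1/2$. As $\alpha\le1$, the numbers $\omega_j=\theta^{-j\alpha}\omega(\theta^j)$ satisfy $\omega_j\le C\theta^{-\alpha}+\omega_{j-1}/2$, and hence they are bounded. Since $\omega$ is non-decreasing, $\omega(\epsilon)\le C\epsilon^\alpha$. This is \eqref{Dalpha}.\qed

\subsection{Proof of (ii)}
By Lemma \ref{product} with $f=1$, the function $k_\delta(t)$ is a bounded non-negative solution in $Q_{4r}(0,\delta+16r^2)$. Hence
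$$k_\delta(\delta+61r^2/4)\le Ck_\delta(\delta+16r^2).$$
We divide by $\delta$ and let $\delta\to0$. As $r$ is arbitrary, $g(a)\le Cg(64a/61)$ for all $a>0$. Since $(64/61)^{15}>2$ and $g$ is non-increasing, \eqref{doub} holds with $\Lambda=C^{15}$.\qed

\section{Concluding remarks}\label{conc}

The interior theory of $\cH^su=0$ needs no information on the domain of $\cH$ or of its powers. The problem of describing $\dom(\cH)$, also raised in \cite{LN}, is thus bypassed here and not solved. We have not treated boundary regularity, where the difficulty is that $F_T$ need not vanish where $u$ does. Theorem \ref{Sharp} (i) is proved only for powers, and we do not claim that the exponent in Theorem \ref{Holder} is optimal for every $\Phi\in\cB$. Finally, Lemmas \ref{pibounds} and \ref{mono} use the convexity of $g$ and the log-convexity of $m$, so our theorems do not cover arbitrary Bernstein functions.

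\end{document}
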